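\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*), ref=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ubq}{The Ubiquity Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Ubiquity of trees and of graphs without planar ends]
{Ubiquity of all trees and of $4$-connected graphs without planar ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every tree, of any cardinality, is ubiquitous with respect to the minor relation. This answers a question of Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen. More generally, for every class of trees, every graph has a family of disjoint minors from that class of maximum cardinality.

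We also prove Andreae's Ubiquity Conjecture for every $4$-connected locally finite graph in which no linear end has a planar neighbourhood. In particular, it holds for $7$-connected graphs that are claw-free or have subexponential growth.
\end{abstract}

\maketitle

\section{Introduction}

Write $G\preceq\Gamma$ if $G$ is a minor of $\Gamma$, and $G\leq\Gamma$ if $\Gamma$ contains a subdivision of $G$. For a cardinal $\kappa$, let $\kappa G$ consist of $\kappa$ disjoint copies of $G$. The graph $G$ is \emph{$\preceq$-ubiquitous} if $\aleph_0G$ is a minor of every graph that has all the graphs $nG$, $n\in\N$, as minors. We define $\leq$-ubiquity in the same way. The subject goes back to Halin's theorem~\cite{H65} that a graph with arbitrarily many disjoint rays has infinitely many. Its central problem is due to Andreae~\cite{A02}.

\begin{ubq}
If $G$ is connected and locally finite, then $G$ is $\preceq$-ubiquitous.
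\end{ubq}

Neither hypothesis can simply be dropped. Andreae~\cite{A02} found an uncountable graph that is not $\preceq$-ubiquitous, and Carmesin~\cite{C22} found a disconnected locally finite one. On the positive side, Andreae~\cite{A13} proved the conjecture for graphs of finite tree-width with finite blocks. Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen removed the condition on the blocks in~\cite{III}.

The same authors proved that all trees are $\leq$-ubiquitous~\cite{I}, and that all countable trees are $\preceq$-ubiquitous~\cite{II}. In~\cite{II} they asked whether uncountable trees are $\preceq$-ubiquitous too. We show that they are.

\begin{theorem}\label{t:trees}
Every tree is $\preceq$-ubiquitous.
\end{theorem}

The difficulty is that a vertex of infinite degree can be represented by branch sets of many different shapes, and these may vary from one minor to the next. Our proof is short. We apply Nash-Williams' well-quasi-ordering theorem to the inflated copies of the tree in the host graph, which leaves finitely many shapes, and then use~\cite{I}. Combined with a theorem of Krill~\cite{K24}, the same reduction handles every cardinal and every class of trees.

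\begin{theorem}\label{t:maximum}
Let $\mathcal T$ be a class of trees and let $\Gamma$ be a graph. There is a largest cardinal $\kappa$ such that $\Gamma$ has $\kappa$ disjoint subgraphs, each with a minor in $\mathcal T$.
\end{theorem}

Our second result concerns the conjecture itself. The main theorem of~\cite{II} establishes it for graphs with no \emph{linear} end. Informally, an end is linear if its rays lie side by side, as they do in the half-grid. We show that in a $4$-connected graph only those linear ends matter near which the graph is planar. Call an end $\omega$ of $G$ \emph{planar} if, for some finite vertex set $X$, the component of $G-X$ in which $\omega$ lives contains no subdivision of $K_5$ or $K_{3,3}$.

\begin{theorem}\label{t:four}
Let $G$ be a $4$-connected locally finite graph with no end that is both linear and planar. Then $G$ is $\preceq$-ubiquitous.
\end{theorem}

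This gives sufficient conditions that mention neither ends nor tree-width. A connected graph has \emph{subexponential growth} if the balls $B_r$ of radius $r$ about some vertex satisfy $|B_r|^{1/r}\to1$.

\begin{corollary}\label{c:seven}
Let $G$ be a $4$-connected locally finite graph of minimum degree at least $7$. If $G$ is claw-free or has subexponential growth, then $G$ is $\preceq$-ubiquitous.
\end{corollary}

The proof of Theorem~\ref{t:four} combines the classification of thick ends in~\cite{II} with the two paths theorem of Seymour~\cite{S80} and Thomassen~\cite{T80}. Its main step, Lemma~\ref{l:planar}, is a version for ends of Jung's theorem~\cite{J70} that finite $4$-connected non-planar graphs are $2$-linked.

These results fall short of the Ubiquity Conjecture. It remains open, even for $4$-connected graphs.

Section~\ref{s:prelim} collects the definitions and the earlier results that we use. Section~\ref{s:trees} proves Theorems~\ref{t:trees} and~\ref{t:maximum}. In Section~\ref{s:switch} we show that a non-planar end of a $4$-connected graph has two rays that can be exchanged arbitrarily far out. In Section~\ref{s:main} we deduce Theorem~\ref{t:four} and Corollary~\ref{c:seven}.

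\section{Preliminaries}\label{s:prelim}

Our notation is that of~\cite{D16}. In particular, $Rv$ and $vR$ are the initial segment and the tail of a ray $R$ at a vertex $v$. For an end $\omega$ of $G$ and a finite set $X\subseteq V(G)$, we write $C(X,\omega)$ for the component of $G-X$ that contains $\omega$-rays. An end is \emph{thick} if there is no finite bound on the number of disjoint rays in it.

\begin{definition}[Inflated copy]
An \emph{inflated copy} $H$ of $G$ consists of disjoint trees $H(v)$ for $v\in V(G)$, called \emph{branch sets}, and one $H(v)$--$H(w)$ edge for each $vw\in E(G)$. We require $H(v)$ to be finite when $v$ has finite degree.
\end{definition}

These are the tidy inflated copies of~\cite{II}. We have $G\preceq\Gamma$ exactly when $\Gamma$ contains one.

\begin{definition}[Pullback]
Let $H\subseteq\Gamma$ be an inflated copy of $G$ and let $R$ be a ray of $G$. Take the edges of $H$ that represent the edges of $R$, and join consecutive ones inside their common branch set. The resulting ray is the \emph{pullback} $H^\downarrow(R)$. The pullbacks of the rays in an end $\omega$ of $G$ all belong to one end of $\Gamma$, denoted by $H(\omega)$.
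\end{definition}

\subsection{Trees}

We use three theorems about subdivisions. None of them restricts the cardinality of the trees.

\begin{theorem}[Nash-Williams~\cite{NW65}]\label{t:NW}
For every sequence $T_1,T_2,\dots$ of trees there are $i<j$ with $T_i\leq T_j$.
\end{theorem}

\begin{theorem}[Bowler et al.~\cite{I}]\label{t:top}
Every tree is $\leq$-ubiquitous.
\end{theorem}

\begin{theorem}[Krill {\cite[Section 1.5]{K24}}]\label{t:Krill}
Let $T$ be a tree, $\Gamma$ a graph and $\kappa$ an uncountable cardinal. Then $\kappa T\leq\Gamma$, or there is a set $X$ of fewer than $\kappa$ vertices such that $\Gamma-X$ contains no subdivision of $T$.
\end{theorem}

\subsection{Ends}

The next two definitions are from~\cite{II}.

\begin{definition}[Ray graph, linear end]
The \emph{ray graph} of a finite family $(R_i:i\in I)$ of disjoint rays has vertex set $I$. Two indices $i,j$ are adjacent if infinitely many disjoint $R_i$--$R_j$ paths avoid the rest of the family. An end is \emph{linear} if each finite family of disjoint rays in it has a path as its ray graph.
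\end{definition}

\begin{definition}[Transition function]\label{d:transition}
A permutation $\sigma$ of $I$ is a \emph{transition function} of $(R_i:i\in I)$ if, for every finite vertex set $X$, there are disjoint rays $S_i$ and vertices $a_i\in R_i\cap S_i$ such that for all $i\in I$:
\begin{enumerate}
\item $S_ia_i=R_ia_i$;
\item neither $R_i$ nor $S_i$ meets $X$ after $a_i$;
\item $S_i$ shares a tail with $R_{\sigma(i)}$.
\end{enumerate}
We say that these rays \emph{realise $\sigma$ after $X$}.
\end{definition}

Rays that realise $\sigma$ after $X$ also do so after every subset of $X$.

The ends of a graph are divided in~\cite{II} into \emph{pebbly} and \emph{non-pebbly} ones. We do not need the definition, only the following two results.

\begin{lemma}[{\cite[Corollary 5.3 and Lemmas 8.4, 8.6, 8.8, 10.1]{II}}]\label{l:concentrate}
Let $G$ be connected and locally finite. Suppose that $nG\preceq\Gamma$ for all $n\in\N$, but $\aleph_0G\not\preceq\Gamma$. Then $\Gamma$ has a non-pebbly end $\epsilon$ with the following property. For every $m\in\N$ there are disjoint inflated copies $H_1,\dots,H_m\subseteq\Gamma$ of $G$, and linear ends $\omega_1,\dots,\omega_m$ of $G$, such that $H_j(\omega_j)=\epsilon$ for all $j$.
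\end{lemma}

\begin{lemma}[{\cite[Corollary 7.3, Lemma 7.6 and Corollary 7.9]{II}}]\label{l:order}
For every thick non-pebbly end $\epsilon$ there is an $N\in\N$ such that each finite family of at least $N+3$ disjoint $\epsilon$-rays satisfies one of the following.
\begin{enumerate}
\item\label{i:cycle} Its ray graph is a cycle, and its transition functions preserve a cyclic orientation of this cycle.
\item\label{i:path} Its ray graph has a path $P$ containing all but at most $N$ vertices, and its transition functions map $V(P)$ into $V(P)$, preserving the order along $P$.
\end{enumerate}
\end{lemma}

We also need a standard description of the ends that are not thick; see~\cite[Corollary 5.5]{GH18}.

\begin{lemma}\label{l:thin}
Let $\omega$ be an end of a connected locally finite graph, and suppose that the maximum number of disjoint $\omega$-rays is $d\in\N$. Then there are vertex sets $S_1,S_2,\dots$ of size $d$ such that the components $C(S_n,\omega)$ decrease and have empty intersection.
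\end{lemma}

\section{Ubiquity of trees}\label{s:trees}

\begin{lemma}\label{l:basis}
Let $\mathcal T$ be a class of trees and let $\Gamma$ be a graph. There is a finite set $\mathcal B$ of trees such that a subgraph of $\Gamma$ has a minor in $\mathcal T$ if and only if it contains a subdivision of a member of $\mathcal B$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of trees in $\Gamma$ that have a minor in $\mathcal T$. An inflated copy of a tree is itself a tree. Hence every subgraph of $\Gamma$ with a minor in $\mathcal T$ contains a member of $\mathcal H$.

Choose $B_1,B_2,\ldots\in\mathcal H$ for as long as possible, subject to $B_i\not\leq B_j$ for $i<j$. By Theorem~\ref{t:NW} this stops after finitely many steps. Let $\mathcal B$ be the set of chosen trees. Every member of $\mathcal H$ then contains a subdivision of a member of $\mathcal B$.

Conversely, a subdivision of $B\in\mathcal B$ has $B$ as a minor, and therefore has a minor in $\mathcal T$.
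\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:maximum}]
Call a family of disjoint subgraphs of $\Gamma$ a \emph{packing} if each has a minor in $\mathcal T$. Let $\kappa$ be the supremum of the sizes of packings. It is attained if it is finite or a successor cardinal, so assume that it is an infinite limit cardinal. Take $\mathcal B$ from Lemma~\ref{l:basis}. It suffices to find $B\in\mathcal B$ with $\kappa B\leq\Gamma$.

Suppose first that $\kappa=\aleph_0$. In a packing of size $n|\mathcal B|$, some $n$ members contain subdivisions of the same tree in $\mathcal B$. As $\mathcal B$ is finite, one tree $B$ arises in this way for infinitely many $n$. Thus $nB\leq\Gamma$ for all $n\in\N$, and Theorem~\ref{t:top} gives $\aleph_0B\leq\Gamma$.

Now let $\kappa$ be uncountable, and suppose that $\kappa B\not\leq\Gamma$ for every $B\in\mathcal B$. Apply Theorem~\ref{t:Krill} to each $B$, and let $X$ be the union of the finitely many sets obtained. Then $|X|<\kappa$, and $X$ meets every member of every packing. So all packings have size at most $|X|$, contrary to the definition of $\kappa$.
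\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trees}]
Let $T$ be a tree with $nT\preceq\Gamma$ for all $n\in\N$. The cardinal given by Theorem~\ref{t:maximum} for $\mathcal T=\{T\}$ is then infinite, so $\aleph_0T\preceq\Gamma$.
\end{proof}

\begin{remark}
Lemma~\ref{l:basis} also shows that Theorem~\ref{t:Krill} holds with minors in place of subdivisions. In the language of~\cite{K24}, the graphs with a given tree as a minor have the $\kappa$-Erd\H{o}s--P\'osa property for every uncountable $\kappa$.
\end{remark}

\section{Exchanging two rays}\label{s:switch}

\begin{definition}[Exchangeable rays]
Two disjoint rays $R_1,R_2$ are \emph{exchangeable} if the transposition $(1\,2)$ is a transition function of $(R_1,R_2)$.
\end{definition}

To find exchangeable rays we use the following part of the two paths theorem.

\begin{theorem}[Seymour~\cite{S80}, Thomassen~\cite{T80}]\label{t:twopaths}
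Let $s_1,s_2,t_1,t_2$ be distinct vertices of a finite graph $F$, and suppose that every $s_1$--$t_2$ path meets every $s_2$--$t_1$ path. Then there are sets
\[
A_1,\dots,A_r\subseteq V(F)\setminus\{s_1,s_2,t_1,t_2\},\qquad r\geq0,
\]
such that each $A_j$ has at most three neighbours in $F-A_j$, and $F-\bigcup_jA_j$ is planar.
\end{theorem}

We shall apply this after deleting a finite vertex set, which may destroy $4$-connectedness. The next lemma shows that the damage does not come close to the end.

\begin{definition}[Loose vertex]
Let $\omega$ be an end of $G$, let $X\subseteq V(G)$ be finite, and put $C=C(X,\omega)$. A vertex $v\in C$ is \emph{loose} for $(X,\omega)$ if there is a set $S\subseteq V(C)\setminus\{v\}$ with $|S|\leq3$ such that the component of $C-S$ containing $v$ contains no $\omega$-ray.
\end{definition}

\begin{lemma}\label{l:loose}
Let $\omega$ be an end of a $4$-connected locally finite graph $G$.
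\begin{enumerate}
\item There are four disjoint $\omega$-rays.
\item For every finite non-empty $X\subseteq V(G)$ there is a finite $Y\supseteq X$ such that no vertex of $C(Y,\omega)$ is loose for $(X,\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise Lemma~\ref{l:thin} applies with $d\leq3$. For large $n$, at least four vertices lie outside $C(S_n,\omega)$. One of them is not in $S_n$, so $S_n$ separates $G$, a contradiction.

(2) Put $C=C(X,\omega)$, and choose finite sets
\[
X\cup N(X)\subseteq Y_1\subseteq Y_2\subseteq\cdots
\]
with union $V(G)$. Suppose that each $C(Y_n,\omega)$ contains a loose vertex $v_n$. Let $S_n$ witness this, and let $D_n$ be the component of $C-S_n$ containing $v_n$. Then $D_n$ contains a neighbour of $X$, since otherwise $S_n$ would separate it from $X$ in $G$. In particular, $D_n$ meets $Y_1$.

The graph $C$ is countable. By passing to a diagonal subsequence, we may assume that each of its vertices eventually stays in one of the three sets $V(D_n)$, $S_n$ and $V(C)\setminus(V(D_n)\cup S_n)$. Let $D$ and $S$ be the sets of vertices that eventually stay in $D_n$ and in $S_n$, respectively. Then $|S|\leq3$, and every neighbour in $C$ of a vertex of $D$ lies in $D\cup S$.

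Fix $m$ with $S\subseteq Y_m$. For $n\geq m$, the connected graph $D_n$ meets both $Y_m$ and $C(Y_m,\omega)$. So it contains one of the finitely many vertices of $C(Y_m,\omega)$ with a neighbour in $Y_m$. Hence $D$ contains such a vertex too. As $C(Y_m,\omega)$ is a connected subgraph of $C-S$, all its vertices lie in $D$.

By (1) there are four disjoint $\omega$-rays in $C(Y_m,\omega)$. For large $n$ their first vertices all lie in $D_n$. But $D_n$ contains no $\omega$-ray, so each of the four rays meets $S_n$. This contradicts $|S_n|\leq3$.
\end{proof}

\begin{lemma}\label{l:planar}
Let $\omega$ be a non-planar end of a $4$-connected locally finite graph $G$. Then any two disjoint $\omega$-rays are exchangeable.
\end{lemma}

\begin{proof}
Suppose that the disjoint $\omega$-rays $R_1,R_2$ are not exchangeable, and let $X$ be a finite set after which $(1\,2)$ cannot be realised. Enlarge $X$ so that it meets each $R_i$ in a non-empty initial segment. Put $C=C(X,\omega)$, and let $s_i$ be the first vertex of the ray $T_i=R_i-X\subseteq C$. Take $Y$ from Lemma~\ref{l:loose}. As $\omega$ is not planar, $C(Y,\omega)$ has a finite non-planar subgraph $K$.

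Let $v\in K$ and $i\in\{1,2\}$. Since $v$ is not loose, no set of at most three other vertices separates $v$ from $T_i-v$ in $C$. By Menger's theorem, $C$ contains four paths from $v$ to $T_i-v$ that are disjoint apart from $v$. Let $F_{v,i}$ be their union.

Choose $t_i$ on $T_i$ after all the vertices that $T_i$ shares with $K$ or with any of these finitely many fans. Put $Q_i=s_iT_it_i$, and let
\[
F=K\cup Q_1\cup Q_2\cup\bigcup_{v\in K}(F_{v,1}\cup F_{v,2}).
\]
This finite graph meets $R_i$ exactly in the vertices of $Q_i$, and it avoids $X$. If $F$ contained an $s_1$--$t_2$ path $P_1$ disjoint from an $s_2$--$t_1$ path $P_2$, then the rays
\[
R_1s_1P_1t_2R_2\qquad\text{and}\qquad R_2s_2P_2t_1R_1
\]
would realise $(1\,2)$ after $X$. So Theorem~\ref{t:twopaths} applies to $F$, and gives sets $A_1,\dots,A_r$.

As $K$ is not planar, some $A_j$ contains a vertex $v$ of $K$. Let $Z$ be the set of neighbours of $A_j$ in $F-A_j$, so that $|Z|\leq3$. For each $i\in\{1,2\}$, one of the four paths of $F_{v,i}$ avoids $Z$ and therefore stays in $A_j$. Thus $A_j$ meets $Q_i$. Both endvertices of $Q_i$ lie outside $A_j$, so $Q_i$ contains at least two vertices of $Z$. Since $Q_1$ and $Q_2$ are disjoint, we obtain $|Z|\geq4$, a contradiction.
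\end{proof}

\section{Ubiquity of $4$-connected graphs}\label{s:main}

An exchange in $G$ can be carried out inside any inflated copy of $G$, and so does not disturb rays outside that copy.

\begin{lemma}\label{l:pullback}
Let $H\subseteq\Gamma$ be an inflated copy of $G$, and let $R_1,R_2$ be exchangeable rays of $G$. Let $\mathcal R$ be a finite family of disjoint rays of $\Gamma$, consisting of $H^\downarrow(R_1)$, $H^\downarrow(R_2)$ and rays that avoid $H$. Then the transposition of these two pullbacks is a transition function of $\mathcal R$.
\end{lemma}

\begin{proof}
Let $Y\subseteq V(\Gamma)$ be finite, and let $X_0$ be the finite set of vertices of $G$ whose branch sets meet $Y$. For $i=1,2$ choose a vertex $b_i$ of $R_i$, other than its first, such that $b_iR_i$ avoids $X_0$. Let $S_1,S_2$ realise $(1\,2)$ after $X_0\cup\{b_1,b_2\}$. Then $S_ib_i=R_ib_i$, and $b_iS_i$ avoids $X_0$.

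The rays $H^\downarrow(S_1)$ and $H^\downarrow(S_2)$ are disjoint and lie in $H$. Moreover, $H^\downarrow(S_i)$ agrees with $H^\downarrow(R_i)$ up to its first vertex in $H(b_i)$, and neither ray meets $Y$ after that vertex. Finally, $H^\downarrow(S_i)$ shares a tail with $H^\downarrow(R_{3-i})$. Together with the other rays of $\mathcal R$, left unchanged, they realise the transposition after $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
Suppose that $nG\preceq\Gamma$ for all $n\in\N$, but $\aleph_0G\not\preceq\Gamma$. Let $\epsilon$ be the non-pebbly end given by Lemma~\ref{l:concentrate}. It contains arbitrarily many disjoint rays, so it is thick. Take $N$ from Lemma~\ref{l:order}, and put $m=N+3$. Let $H_1,\dots,H_m$ and $\omega_1,\dots,\omega_m$ be as in Lemma~\ref{l:concentrate}.

Each $\omega_j$ is linear, and hence is not planar. By Lemmas~\ref{l:loose} and~\ref{l:planar}, it contains two exchangeable rays $R_1^j,R_2^j$. Consider the family
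\[
\mathcal R=\bigl(H_j^\downarrow(R_i^j): i\in\{1,2\},\ 1\leq j\leq m\bigr)
\]
of $2m$ disjoint $\epsilon$-rays. By Lemma~\ref{l:pullback}, for every $j$ the transposition of the two rays in $H_j$ is a transition function of $\mathcal R$.

A transposition reverses the cyclic order of the two points that it moves together with any third point. So outcome~\ref{i:cycle} of Lemma~\ref{l:order} is impossible. In outcome~\ref{i:path}, every transition function restricts to an order-preserving injection of the finite set $V(P)$ into itself, and thus fixes $V(P)$ pointwise. But $P$ has at least $2m-N>0$ vertices, and each ray of $\mathcal R$ is moved by one of our transpositions. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:seven}]
By Theorem~\ref{t:four} it suffices to show that $G$ has no planar end. Suppose that $X$ witnesses that an end $\omega$ is planar. Then $C=C(X,\omega)$ is infinite, and all its finite subgraphs are planar. Let $q<\infty$ be the number of vertices of $C$ with a neighbour in $X$.

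Choose $v\in C$ with no neighbour in $X$. Together with its neighbours, $v$ spans a planar graph. The neighbours alone therefore span an outerplanar graph, which is $3$-colourable. There are at least seven of them, so three are independent. Thus $G$ is not claw-free.

Next, let $B_r$ be the ball of radius $r$ about any fixed vertex of $G$, and put $b_r=|B_r\cap V(C)|$. In the planar graph spanned by $B_{r+1}\cap V(C)$, at least $b_r-q$ vertices have degree at least $7$. Euler's formula gives $7(b_r-q)\leq6b_{r+1}$, that is,
\[
b_{r+1}-7q\ \geq\ \tfrac76\,(b_r-7q).
\]
As $b_r\to\infty$, we obtain $\liminf_r|B_r|^{1/r}\geq7/6$. So $G$ does not have subexponential growth either, contrary to the hypothesis.
\end{proof}

\end{document}
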